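\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dst}{\mathcal{D}_{\mathrm{st}}}
\newcommand{\Est}{\mathcal{E}_{\mathrm{st}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Transverse tori around horizontal loops in Engel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kegel and Gompf that every Engel manifold has a smooth isotopy class of tori with infinitely many non-isotopic transverse representatives. Our tori are cables of one explicit tube around a horizontal loop, and they are told apart by the number of turns of their characteristic line fields. They are not even homotopic through transverse immersions, and they answer a question of Gompf. We also give a short proof of Kegel's corresponding theorem on Legendrian tori in even contact $4$-manifolds.
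\end{abstract}


\maketitle

\section{Introduction}

Engel structures exist on all parallelizable $4$-manifolds~\cite{Vo09}, and much of the subsequent work on them has followed the model of $3$-dimensional contact topology. In this analogy transverse knots correspond to tori transverse to the Engel structure. Del Pino and Vogel~\cite{PV20} constructed such tori in order to perform their version of the Lutz twist along them. The purpose of this note is to give an elementary proof that the smooth isotopy class of a transverse torus is far from determining its transverse isotopy class.

\begin{thm}\label{thm:Engel}
Every Engel manifold $(M,\D)$ contains transverse tori $T_1,T_2,\dots$ that are smoothly isotopic to each other, while no two of them are isotopic as transverse tori. Moreover, the $T_n$ are unknotted and no two of them are homotopic through transverse immersions.
\end{thm}

The first assertion is the main theorem of Kegel~\cite{Ke24}. His proof starts from the del Pino--Vogel tori, which rest on an $h$-principle and a neighborhood theorem for transverse curves. It modifies them by stabilizing transverse knots, and separates the results by a self-linking class in the homology of their complements. Independently, Gompf~\cite[Theorem~1.4]{Go22} used an invariant of the same kind to obtain such a family in the isotopy class of every nullhomologous torus.

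We use none of these tools. The even contact structure $\E=[\D,\D]$ cuts out a line field on a transverse torus, and we count how often this line field turns. The count takes place on the torus itself, so the topology of $M$ never enters. We write down one transverse tube on which the line field makes a full turn along the meridian. On the $n$-fold cover of the tube it makes $n$ turns, and a small perturbation of this cover is the torus $T_n$. Beyond basic differential topology we need three classical facts: Engel's local normal form, the triviality of the $(n,1)$-torus knot, and the fact that diffeomorphisms of $T^2$ are isotopic to linear ones.

The invariant is due to Gompf: up to a factor of $2$ it is the divisibility of his class $\Delta_T$~\cite{Go22}. For immersed tori, non-zero values are supplied by the $h$-principle of del Pino and Presas~\cite{PP19}. For embedded tori, Gompf obtained infinitely many transverse homotopy classes of unknotted tori in certain prolongations of contact $3$-manifolds~\cite[Theorem~1.5]{Go22}. He asked whether unknotted or knotted tori with $\Delta_T\neq0$ exist in certain model Engel structures on $\R^4$~\cite[Questions~1.7(a)]{Go22}. Our construction shows that both do. Its new ingredient is Lemma~\ref{lem:tube}. The idea of placing products $S^1\times K$ in a neighborhood of a circle, and of varying the knot $K$ within its smooth isotopy class, comes from~\cite{PV20,Ke24}. There the circle is transverse to $\E$. Here it is \textit{horizontal}, i.e.\ tangent to $\D$, and it is obtained in the usual way from a plane curve with cusps, cf.~\cite{Ge08}.

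The second theorem of~\cite{Ke24} concerns tori tangent to an even contact structure. It also has a proof without linking invariants.

\begin{thm}\label{thm:even}
The $4$-torus carries an even contact structure with Legendrian tori $L_1,L_2,\dots$ that are smoothly isotopic to each other, while no two of them are isotopic as Legendrian tori.
\end{thm}

Section~\ref{sec:back} recalls the local model. We construct the tori in Section~\ref{sec:tori} and distinguish them in Section~\ref{sec:twisting}, which completes the proof of Theorem~\ref{thm:Engel}. Section~\ref{sec:formal} records that they are also formally distinct, and Section~\ref{sec:even} proves Theorem~\ref{thm:even}.

\subsection*{Conventions:} Manifolds, maps and homotopies are smooth. No orientability assumptions on $M$ or $\D$ are needed. We write $S^1=\R/2\pi\Z$ and use coordinates $(s,t)$ on $T^2=S^1\times S^1$. A torus is called unknotted if it bounds an embedded solid torus inside a $4$-ball.

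\section{Background}\label{sec:back}

A plane field $\D$ on a $4$-manifold $M$ is an \textit{Engel structure} if $\E=[\D,\D]$ has rank $3$ and $[\E,\E]=TM$. On $\R^4$ with coordinates $(x,y,z,w)$ we put
$$\alpha=dz-y\,dx,\qquad \beta=dy-w\,dx.$$
The standard Engel structure is $\Dst=\ker\alpha\cap\ker\beta$, and $\Est=[\Dst,\Dst]=\ker\alpha$.

Engel's normal form states that each point of an Engel manifold has a neighborhood isomorphic to a neighborhood of the origin in $(\R^4,\Dst)$, see~\cite[Chapter~II, \S5]{BCGGG}. For $\lambda>0$ the dilation
$$(x,y,z,w)\longmapsto(\lambda x,\lambda^2y,\lambda^3z,\lambda w)$$
multiplies $\alpha$ by $\lambda^3$ and $\beta$ by $\lambda^2$, so it preserves $\Dst$. Hence every ball in $(\R^4,\Dst)$, however large, embeds into every Engel manifold by a map that preserves the Engel structures.

\section{Transverse tori around a horizontal loop}\label{sec:tori}

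\begin{defi}
A map $f\colon T^2\to(M,\D)$ is a \textbf{transverse immersion} if $df(v)\notin\D$ for all tangent vectors $v\neq0$. If $f$ is also injective, its image is a \textbf{transverse torus}. Two transverse tori are \textbf{isotopic} if they have parametrizations that are homotopic through injective transverse immersions.
\end{defi}

We first construct a solid torus in $\R^4$ on which $\Dst$ cuts out a line field whose integral curves spiral towards the core. The boundary of a tube around the core will then be a transverse torus. We use coordinates $(s,u,r)$ on $S^1\times\C\times\R$.

\begin{lem}\label{lem:tube}
There are a constant $\kappa>0$, a function $g\colon S^1\to\C$, an open ball $B\subset\C\times\R$ centered at the origin and an embedding $\Psi\colon S^1\times B\to\R^4$ with bounded image such that the following holds. If $\Phi(s,u)=\Psi(s,u,0)$ and $\sigma$ denotes the complex-valued $1$-form $du+\kappa u\,ds$, then
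\begin{enumerate}
\item $d\Phi(v)\in\Est$ if and only if $\re\big(e^{g}\sigma(v)\big)=0$,
\item $d\Phi(v)\in\Dst$ if and only if $\sigma(v)=0$.
\end{enumerate}
\end{lem}

Along a horizontal curve we have $y=dz/dx$ and $w=d^2z/dx^2$. The formula below comes from applying this rule to $z=z_0+\re\zeta$, where $z_0$ describes a closed horizontal curve and $\zeta$ runs through the solutions of a linear equation $d\zeta/dx=\mu\zeta$.

\begin{proof}
Consider the loop $C=(x,y_0,z_0,w_0)\colon S^1\to\R^4$ with
$$x=\cos s,\qquad y_0=-5\sin^3s\,\cos s,\qquad z_0=\sin^5s,\qquad w_0=5\sin3s.$$
It satisfies $dz_0=y_0\,dx$ and $dy_0=w_0\,dx$. It is embedded, because $(x,z_0)$ determines $s$ and $w_0'\neq0$ at the two zeros of $x'$.

Put $\mu=z_0+i$, so that $d\mu=y_0\,dx$, and let
$$\kappa=-\frac1{2\pi}\int_{S^1}\mu\,dx=\frac1{2\pi}\int_0^{2\pi}\sin^6s\,ds>0.$$
The form $\mu\,dx+\kappa\,ds$ has integral zero, so it equals $dg$ for a function $g\colon S^1\to\C$. For $(s,u)\in S^1\times\C$ we abbreviate $\zeta=e^{g(s)}u$ and note that $d\zeta-\mu\zeta\,dx=e^g\sigma$. Now define
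$$\Phi(s,u)=\Big(x,\ \ y_0+\re(\mu\zeta),\ \ z_0+\re\zeta,\ \ w_0+\re\big((\mu^2+y_0)\zeta\big)\Big).$$
Then
\begin{align*}
\Phi^*\alpha&=\re\big(d\zeta-\mu\zeta\,dx\big)=\re(e^g\sigma),\\
\Phi^*\beta&=\re\big(\mu\,d\zeta+\zeta\,d\mu-(\mu^2+y_0)\zeta\,dx\big)=\re(\mu e^g\sigma)=z_0\re(e^g\sigma)-\im(e^g\sigma).
\end{align*}
This proves (1) and (2).

Along $\{u=0\}$ we have $\sigma=du$. By (2), a vector in the kernel of $d\Phi$ at such a point is a multiple of $\partial_s$. Since $d\Phi(\partial_s)=C'\neq0$ there, $\Phi$ is an immersion along $\{u=0\}$. Let $\nu(s)\in\R^4$ be the unit normal to $\Phi$ at $(s,0)$ determined by the orientations, and put $\Psi(s,u,r)=\Phi(s,u)+r\nu(s)$. On the circle $S^1\times\{0\}$ the map $\Psi$ is injective and its differential is invertible. Therefore it embeds $S^1\times B$ for a sufficiently small ball $B$.
\end{proof}

Let $2\varepsilon$ be the radius of $B$. For $n\geq1$ and $0\leq\delta<1$ we define $K_{n,\delta}\colon S^1\to B$ and $f_{n,\delta}\colon T^2\to\R^4$ by
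$$K_{n,\delta}(t)=\varepsilon\big((1+\delta\cos t)e^{int},\ \delta\sin t\big),\qquad f_{n,\delta}(s,t)=\Psi\big(s,K_{n,\delta}(t)\big).$$
The curve $K_{n,0}$ runs $n$ times around a round circle. For $\delta>0$ the curve $K_{n,\delta}$ is the standard $(n,1)$-torus knot, and so $f_{n,\delta}$ is an embedding.

\section{The twisting number for transverse tori}\label{sec:twisting}

Let $f\colon T^2\to(M,\D)$ be a transverse immersion. Its differential identifies each tangent plane of $T^2$ with a fiber of $TM/\D$, and this fiber contains the line $\E/\D$. Thus $\ell_f=(df)^{-1}(\E)$ is a line field on $T^2$, the \textbf{characteristic line field}. By means of the frame $(\partial_s,\partial_t)$ we regard it as a map $\ell_f\colon T^2\to\RP^1$.

\begin{defi}[cf.~\cite{Go22}]
The \textbf{twisting number} $\tw(f)$ is the non-negative generator of the image of
$$(\ell_f)_*\colon\pi_1(T^2)\longrightarrow\pi_1(\RP^1)=\Z.$$
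\end{defi}

In other words, $\tw(f)$ is the greatest common divisor of the numbers of half-turns of $\ell_f$ along the two coordinate circles.

\begin{lem}\label{lem:invariance}
The twisting number is unchanged by homotopies through transverse immersions and by reparametrizations of $T^2$.
\end{lem}

\begin{proof}
A homotopy of $f$ through transverse immersions induces a homotopy of $\ell_f$, which gives the first claim. Every diffeomorphism of $T^2$ is isotopic to a linear one~\cite[Section~1.4 and Theorem~2.5]{FM12}, so it remains to compare $f$ with $f\circ A$ for $A\in\mathrm{GL}_2(\Z)$. We have $\ell_{f\circ A}=A^{-1}\circ\ell_f\circ A$, where $A$ and $A^{-1}$ act as homeomorphisms of $T^2$ and $\RP^1$, respectively. Hence the image in $\pi_1(\RP^1)$ is the same.
\end{proof}

\begin{lem}\label{lem:computation}
The map $f_{n,0}\colon T^2\to(\R^4,\Dst)$ is a transverse immersion with $\tw(f_{n,0})=2n$.
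\end{lem}

\begin{proof}
We have $f_{n,0}(s,t)=\Phi(s,\varepsilon e^{int})$, and substituting $u=\varepsilon e^{int}$ gives
$$\sigma=\varepsilon e^{int}P,\qquad\text{where } P=\kappa\,ds+in\,dt.$$
Since $\kappa\neq0$, the constant form $P$ is a real linear isomorphism $\R^2\to\C$. So $f_{n,0}$ is a transverse immersion by Lemma~\ref{lem:tube}(2). By Lemma~\ref{lem:tube}(1) its characteristic line at $(s,t)$ is
$$P^{-1}\big(ie^{-g(s)-int}\,\R\big).$$
Along the $s$-circle this line makes no net turn, because $g$ is a single-valued function on $S^1$. Along the $t$-circle it makes $2n$ half-turns, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Engel}]
By Section~\ref{sec:back} we may regard a ball in $(\R^4,\Dst)$ containing $\Psi(S^1\times B)$ as a subset of $(M,\D)$. This does not affect characteristic line fields.

Transversality is a $C^1$-open condition. Hence, by Lemma~\ref{lem:computation}, for each $n$ there is a $\delta_n\in(0,1)$ such that $f_{n,\delta}$ is a transverse immersion for all $\delta\in[0,\delta_n]$. Let $T_n$ be the image of the embedding $f_{n,\delta_n}$. By Lemmas~\ref{lem:invariance} and~\ref{lem:computation}, every parametrization of $T_n$ has twisting number $2n$. Thus no two of the $T_n$ are homotopic through transverse immersions into $M$. In particular, no two are isotopic as transverse tori.

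On the other hand, the $(n,1)$-torus knot $K_{n,\delta_n}$ is trivial: its height function $r$ has just one maximum and one minimum. Choose an isotopy $K^\tau$ in $B$ from this knot to the round circle $K_{1,0}$. Then $(s,t)\mapsto\Psi(s,K^\tau(t))$ is a smooth isotopy from $f_{n,\delta_n}$ to the embedding $f_{1,0}$, whose image bounds the solid torus $\Phi(\{|u|\leq\varepsilon\})$. So the $T_n$ are unknotted and smoothly isotopic to each other.
\end{proof}

The same construction settles the part of Gompf's question that concerns knotted tori.

\begin{ex}
Replace $K_{2,\delta}$ by the trefoil $K(t)=\varepsilon\big((1+\delta\cos3t)e^{2it},\delta\sin3t\big)$. For small $\delta>0$ we obtain a transverse torus $T=\Psi(S^1\times K)$ with twisting number $4$. Suppose that $M$ is diffeomorphic to $\R^4$. Then the complement of a circle in $M$ is simply connected, and van Kampen's theorem gives
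$$\pi_1(M\setminus T)\cong\big(\Z\times\pi_1(B\setminus K)\big)/\Z\cong\pi_1(B\setminus K).$$
This group is not cyclic, so $T$ is knotted.
\end{ex}

\section{The twisting number for formal transverse tori}\label{sec:formal}

The tori in~\cite{Ke24} remain distinct as formal transverse tori, and so do ours. Here the Engel structure is replaced by a flag $\W\subset\D\subset\E\subset TM$ of subbundles of ranks $1$, $2$ and $3$. A \textbf{formal transverse torus} consists of an embedding $f\colon T^2\to M$ and a homotopy, through injective bundle maps over $f$, from $df$ to a map $F$ whose image is transverse to $\D$. The line field $F^{-1}(\E)$ on $T^2$ depends continuously on $F$ and on the flag. So the definition of the twisting number and the proof of Lemma~\ref{lem:invariance} apply with $F$ in place of $df$. It follows that no two of the $T_n$ are connected by a path of formal transverse tori, even if the flag is deformed along the way.

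\section{Isolated Legendrian tori in even contact manifolds}\label{sec:even}

A hyperplane field $\E=\ker\eta$ on a $4$-manifold is an \textit{even contact structure} if $\eta\wedge d\eta$ has no zeros. An embedded torus is \textbf{Legendrian} if $\eta$ vanishes on its tangent planes. Kegel~\cite{Ke24} points out that such tori are unions of orbits of the characteristic line field of $\E$, which makes them scarce. We take advantage of this by producing Legendrian tori that cannot be moved at all. Unlike his Thurston--Bennequin class, this argument gives no information about formal isotopy.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Choose a smooth function $H\colon S^1\to\R$ that has infinitely many isolated zeros $z_1,z_2,\dots$, for example $H(z)=e^{-1/\sin^2z}\sin(1/\sin z)$, extended by zero. On $T^4$ with angular coordinates $(x,\theta,\varphi,z)$ put
$$\eta=\cos\varphi\,dz-\sin\varphi\,dx-H(z)\,d\theta.$$
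On each slice $\{\theta=\mathrm{const}\}$ we have $\eta\wedge d\eta=dx\wedge d\varphi\wedge dz$, so $\ker\eta$ is an even contact structure. The tori $L_n=\{\varphi=0,\ z=z_n\}$ are Legendrian, and translations in $z$ provide smooth isotopies between them.

Let $L$ be a Legendrian torus that is $C^1$-close to $L_n$. Then $(x,\theta)$ are coordinates on $L$, we have $|\varphi|<\pi$ on $L$, and $z|_L$ takes values in an interval in which $z_n$ is the only zero of $H$. At a maximum or a minimum of $z|_L$ the equation $\eta|_{TL}=0$ reads $\sin\varphi\,dx+H(z)\,d\theta=0$, and this forces $z=z_n$. Hence $z\equiv z_n$ on $L$. The same equation now gives $\varphi\equiv0$, so $L=L_n$.

Consequently, in an isotopy of Legendrian tori the set of times at which the torus equals $L_n$ is open. It is also closed, so an isotopy that starts at $L_n$ stays there.
\end{proof}

\begin{thebibliography}{BCG+91}

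\bibitem[BCG+91]{BCGGG}
R.~Bryant, S.-S.~Chern, R.~Gardner, H.~Goldschmidt and P.~Griffiths, \textit{Exterior differential systems}, MSRI Publications 18, Springer, 1991.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ge08]{Ge08}
H.~Geiges, Horizontal loops in Engel space, \textit{Math. Ann.} \textbf{342} (2008), 291--296.

\bibitem[Go22]{Go22}
R.~Gompf, Transverse tori in Engel manifolds, arXiv:2210.04292.

\bibitem[Ke24]{Ke24}
M.~Kegel, Non-isotopic transverse tori in Engel manifolds, \textit{Rev. Mat. Iberoam.} \textbf{40} (2024), 43--56; arXiv:2205.04853.

\bibitem[PP19]{PP19}
\'A.~del Pino and F.~Presas, Flexibility for tangent and transverse immersions in Engel manifolds, \textit{Rev. Mat. Complut.} \textbf{32} (2019), 215--238.

\bibitem[PV20]{PV20}
\'A.~del Pino and T.~Vogel, The Engel--Lutz twist and overtwisted Engel structures, \textit{Geom. Topol.} \textbf{24} (2020), 2471--2546.

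\bibitem[Vo09]{Vo09}
T.~Vogel, Existence of Engel structures, \textit{Ann. of Math. (2)} \textbf{169} (2009), 79--137.

\end{thebibliography}

\end{document}
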